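# Convolutional basis pursuit beyond the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papyan, Sulam and Elad proved that convolutional basis pursuit is stable, entry by entry, when every stripe of the code has $O(\sqrt n)$ nonzeros, where $n$ is the filter length. We show that for almost all sign filters, $n/\mathrm{polylog}$ nonzeros per stripe are allowed, for all codes and all signal lengths at once. Our error bound, $7.2$ times the local noise level, holds for the Euclidean norm of a whole stripe. We prove that some logarithmic loss is necessary for any filters and any decoder. We also prove a local oracle inequality with no worst-case assumption on the code or the noise, and deduce an average-case guarantee independent of the signal length.

## 1. Setting and previous results

Let $N\ge 3n$, and let $g_1,\dots,g_m\in\mathbb R^{\mathbb Z_N}$ be unit vectors supported on $\{0,\dots,n-1\}$. The columns $d_i$ (*atoms*) of $D\in\mathbb R^{N\times mN}$ are all their cyclic shifts. The shift is the atom's *position*.

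A *stripe* is the set of atoms at $2n-1$ consecutive positions. Put $\|v\|_{p,\infty}=\max_P\|v_P\|_p$, the maximum being over stripes. A set of atoms is *$s$-thin* if it has at most $s$ elements in every stripe.

The coherence is $\mu=\max_{i\ne l}|\langle d_i,d_l\rangle|$. The stripe restricted isometry constant $\delta_s$ of [1] is the least number such that
$$\big|\|Dv\|_2^2-\|v\|_2^2\big|\le\delta_s\|v\|_2^2\qquad\text{whenever }\|v\|_{0,\infty}\le s.$$
Gershgorin's theorem gives $\delta_s\le(s-1)\mu$.

We observe $Y=D\Gamma+E$, where every $n$ consecutive samples of $E$ have Euclidean norm at most $\epsilon_L>0$. Basis pursuit denoising computes
$$\hat\Gamma\in\arg\min_x\ \tfrac12\|Y-Dx\|_2^2+\lambda\|x\|_1.\tag{BP}$$
Throughout, $k\ge1$ is an integer, and $c,C$ are positive absolute constants that may change from line to line.

**The original theorem** [1, Theorem 6]. Suppose $\|\Gamma\|_{0,\infty}<\frac13(1+1/\mu)$ and $\lambda=4\epsilon_L$. Then $\hat\Gamma$ is unique, its support lies in that of $\Gamma$, and $\|\hat\Gamma-\Gamma\|_\infty<7.5\,\epsilon_L$.

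**The best improvement I know** is due to Szeghy et al. [2, Theorem 3]. For $0<\gamma<1$ it allows $\|\Gamma\|_{0,\infty}\le\frac{1-\gamma}{2}(1+1/\mu)$, with $\lambda=\epsilon_L/\gamma$ and entrywise error below $2\epsilon_L/((1+\mu)\gamma)$.

These results share three limitations.

1. For $m\ge2$, the Welch bound gives $\mu\ge1/(2\sqrt n)$. So they allow only $O(\sqrt n)$ nonzeros per stripe, whatever the filters.
2. With $k$ nonzeros per stripe, they bound the Euclidean error on a stripe only by $O(\sqrt k\,\epsilon_L)$.
3. One overfull stripe voids the guarantee everywhere.

Classical restricted isometry results for (BP), such as [3, 4], restrict the *total* number of nonzeros. The $\ell_1$ guarantees for sparsity in levels [5] need an isometry constant of order $J^{-1/2}$ for $J$ levels, and here $J\approx N/n$. Level-aware greedy methods [6] give global error bounds. Murray and Tanner [7] analyze thresholding under random signs.

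## 2. New results

**Theorem A (stripewise stability).** Suppose $\rho:=\sqrt8\,\delta_{3k}<1$, $\|\Gamma\|_{0,\infty}\le k$, and
$$\lambda\sqrt k>\frac{\sqrt{3(1+\delta_{3k})}}{1-\rho}\,\epsilon_L .$$
Then:

1. The minimizer $\hat\Gamma$ is unique, and $\|\hat\Gamma-\Gamma\|_{2,\infty}\le2\lambda\sqrt k$.
2. In each stripe, $\hat\Gamma$ has fewer than $k$ nonzeros outside $\operatorname{supp}\Gamma$. Each has modulus below $\lambda\sqrt k$.
3. Let $x_0=0$ and $\lambda_0\ge\max\{\lambda,\|\Gamma\|_{2,\infty}/(2\sqrt k)\}$. Define the soft-thresholding iteration
$$\lambda_{t+1}=\rho\lambda_t+(1-\rho)\lambda,\qquad x_{t+1}=\operatorname{soft}_{\lambda_{t+1}}\!\big(x_t+D^T(Y-Dx_t)\big).$$
Then $\|x_t-\hat\Gamma\|_{2,\infty}\le(4+2t)\rho^t\lambda_0\sqrt k$.

In particular, if $\delta_{3k}\le1/6$ and $\lambda=3.6\,\epsilon_L/\sqrt k$, then
$$\|\hat\Gamma-\Gamma\|_\infty\le\|\hat\Gamma-\Gamma\|_{2,\infty}\le7.2\,\epsilon_L.\tag{1}$$

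**Theorem B (random filters).** Let the $mn$ filter entries be independent and uniform on $\{\pm n^{-1/2}\}$. Let $0<\delta<1$ and
$$n\ge C\delta^{-2}s\log^2(2s)\log(2n)\log(2mn).$$
With probability at least $1-2e^{-c\delta^2n/s}$, we have $\delta_s\le\delta$ simultaneously for all $N\ge3n$.

Thus, with high probability, (1) holds for all $N$, all admissible noise and all codes with
$$\|\Gamma\|_{0,\infty}\le k\le\frac{c\,n}{\log^3(2n)\log(2mn)}.\tag{2}$$

**Theorem C (a logarithmic loss is necessary).** Let $m\ge2$, let the filters be arbitrary, and let $N$ be a multiple of a prime $p\in[3n,6n]$. Suppose some decoder achieves $\|\hat\Gamma-\Gamma\|_{2,\infty}\le K\epsilon_L$ for all $\|\Gamma\|_{0,\infty}\le k$ and all admissible noise. Then $k\le C_K\,n/(\log 2n)^{1/9}$.

For $2\le m\le n^{O(1)}$, the largest stripe sparsity at which (1) is achievable for all $N$ is therefore $n/(\log n)^{\Theta(1)}$.

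The last theorem covers the whole coherence range of [2] and removes the third limitation. Split $\mathbb Z_N$ into $J=\lfloor N/n\rfloor\ge3$ consecutive *blocks*, indexed by $\mathbb Z_J$. All have length $n$ except the last, whose length lies in $[n,2n-1]$. Write $v^j$ for the restriction of a signal or a code to block $j$. For some $\gamma\in(0,1)$, consider the hypotheses
$$\text{(Co)}\quad 2k\mu\le(1-\gamma)(1+\mu),\qquad\qquad\text{(RI)}\quad\sqrt8\,\delta_{3k}\le1-\gamma .$$

**Theorem D (local oracle inequality).** Assume (Co) or (RI). Let $\Gamma$, $E$ and $\lambda>0$ be arbitrary, and let $S$ be any $k$-thin set. Let $Y=D\Gamma+E+Z$, where $\|D^TZ\|_\infty\le\gamma\lambda/10$. Put
$$s_j=\frac{\|E^j\|_2^2}{k\lambda^2}+\frac{\|(\Gamma_{S^c})^j\|_1}{k\lambda},$$
and let $s_j^*$ be the largest average of $(s_l)$ over a ball of $\mathbb Z_J$ centered at $j$. Then every minimizer of (BP) satisfies, for every $j$,
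$$\|(\hat\Gamma-\Gamma)^j\|_2\le C\gamma^{-3}\lambda\sqrt k\,(1+s_j^*)^2 .$$

Take $Z=0$ and $\lambda=\epsilon_L/\sqrt k+\|\Gamma_{S^c}\|_{1,\infty}/k$. Then $s_j\le3$. Since a stripe meets at most three blocks,
$$\|\hat\Gamma-\Gamma\|_{2,\infty}\le C\gamma^{-3}\Big(\epsilon_L+\frac{\|\Gamma_{S^c}\|_{1,\infty}}{\sqrt k}\Big).\tag{3}$$
Under the coherence hypotheses of [1] and [2], with $\gamma$ fixed, this improves the stripe error by a factor of order $\sqrt k$. It also allows approximately sparse codes.

**Corollary E (average case).** Assume (Co) or (RI). Suppose the events $\{\Gamma_i\ne0\}$ are independent, each of probability at most $k/(40mn)$, and $|\Gamma_i|\le B$. Let the noise be $\mathcal N(0,\sigma^2I)$ with $\sigma>0$, independent of $\Gamma$. If
$$\lambda\ge\max\big\{C\gamma^{-1}\sigma\sqrt{\log(2mn)},\ Be^{-k/60}\big\},$$
then $\mathbb E\|(\hat\Gamma-\Gamma)_P\|_2^2\le C\gamma^{-6}k\lambda^2$ for every stripe $P$ and every $N$.

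This addresses the average-case question raised in the conclusion of [1]. No $\log N$ appears, although long signals from this model contain arbitrarily noisy patches and may contain overfull stripes.

**Scope.**

- The order $\epsilon_L$ in (1) and (3) is optimal, since both $\Gamma=0$ and $\Gamma=\epsilon_Le_i$ can produce $Y=0$.
- The support containment of [1] cannot be kept for the minimizer itself at this accuracy. For $D=I$, containment requires $\lambda\ge\epsilon_L$, and then $k$ large coefficients incur stripe error at least $\sqrt k\,\epsilon_L$. In Theorem A, one hard threshold at $\lambda\sqrt k$ restores containment.
- The constants in Theorems B–D are not optimized, so those gains are asymptotic. I do not determine the exact power of the logarithm.

The main new ingredients are the passage from restricted isometry to local, length-independent guarantees (Theorems A and D) and the obstruction (Theorem C). Theorem B adapts the method of [8]; see also [9] for multichannel random convolution.

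## 3. Proof of Theorem A

We show that soft thresholding preserves local sparsity and contracts in the stripe norm. Keeping iterates sparse by decreasing the threshold is familiar from homotopy methods [10].

Put $M=D^TD-I$. A principal submatrix of $M$ on an $s$-thin set has norm at most $\delta_s$. Hence
$$\|M_{U,V}\|\le\delta_s\qquad\text{if }U\cup V\text{ is }s\text{-thin}.\tag{4}$$
If $U$ lies in one stripe, then $(Mv)_U$ depends on $v$ at no more than $4n-3$ consecutive positions. Two stripes cover these, so
$$\|(Mv)_U\|_2\le\sqrt2\,\|M_{U,\operatorname{supp}v}\|\,\|v\|_{2,\infty}.\tag{5}$$

**Lemma 1.** Let $\rho=\sqrt8\,\delta_{3k}<1$, and let $S=\operatorname{supp}\Gamma$ be $k$-thin. Suppose $b\in\mathbb R^{mN}$ satisfies $\|b_U\|_2<(1-\rho)\lambda\sqrt k$ for every set $U$ of at most $2k$ atoms in one stripe. Then there is an $x$ with
$$b-D^TD(x-\Gamma)\in\lambda\,\partial\|x\|_1,\qquad\|x_{S^c}\|_{0,\infty}\le k,\qquad\|x-\Gamma\|_{2,\infty}\le2\lambda\sqrt k .$$

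*Proof.* Define
$$w(x)=b-M(x-\Gamma),\qquad\Phi_\tau(x)=\operatorname{soft}_\tau(\Gamma+w(x)),$$
$$\mathcal K_\tau=\{x:\ \|x_{S^c}\|_{0,\infty}\le k,\ \|x-\Gamma\|_{2,\infty}\le2\tau\sqrt k\}.$$
Since $\Gamma+w(x)=x+b-D^TD(x-\Gamma)$, the required inclusion says exactly that $\Phi_\lambda(x)=x$.

*Invariance.* Let $\tau\ge\lambda$, $\tau'=\rho\tau+(1-\rho)\lambda$ and $x\in\mathcal K_\tau$. Fix a stripe $P$ and a set $A\subset P\setminus S$ with $|A|\le k$. Put $U=(S\cap P)\cup A$. The set $U\cup\operatorname{supp}(x-\Gamma)$ is $3k$-thin, so (4) and (5) give
$$\|w(x)_U\|_2<(1-\rho)\lambda\sqrt k+\sqrt2\,\delta_{3k}\cdot2\tau\sqrt k=\tau'\sqrt k.\tag{6}$$
Consequently fewer than $k$ atoms of $P\setminus S$ have $|w(x)_i|\ge\tau'$. Take $A$ to be the set of these atoms.

The vector $\Phi_{\tau'}(x)-\Gamma$ vanishes on $P\setminus U$. Its $i$th entry has modulus at most $|w(x)_i|+\tau'\mathbf 1_S(i)$. Its norm on $P$ is therefore at most $2\tau'\sqrt k$. This proves
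$$\Phi_{\tau'}(\mathcal K_\tau)\subset\mathcal K_{\tau'}.\tag{7}$$

*Contraction.* Let $x\in\mathcal K_\tau$ and $y\in\mathcal K_\lambda$, and put $x'=\Phi_{\tau'}(x)$ and $y'=\Phi_\lambda(y)$. The vector $x-y$ is supported on $V_1\cup V_2$, where
$$V_1=S\cup\operatorname{supp}x,\qquad V_2=\operatorname{supp}y\setminus V_1 .$$
Define $U_1,U_2$ in the same way from $x',y'$. Each of the four sets $U_a\cup V_{a'}$ is $3k$-thin. By (4), the $2\times2$ block matrix $M_{U_1\cup U_2,V_1\cup V_2}$ has norm at most $2\delta_{3k}$.

Soft thresholding is 1-Lipschitz in both its argument and its threshold, and $U_1\cup U_2$ is $3k$-thin. So (5) gives
$$\|x'-y'\|_{2,\infty}\le\rho\|x-y\|_{2,\infty}+\sqrt{3k}\,(\tau'-\lambda).\tag{8}$$
Taking $\tau=\lambda$ shows that $\Phi_\lambda$ is a contraction of the nonempty closed set $\mathcal K_\lambda$ into itself. Banach's theorem gives a fixed point. ∎

*Proof of Theorem A.* Take $b=D^TE$. The atoms of a stripe occupy at most $3n-2$ consecutive samples. So $\|b_U\|_2\le\sqrt{3(1+\delta_{3k})}\,\epsilon_L$ for the sets $U$ in Lemma 1, and the lemma applies. Its inclusion is the optimality condition for (BP). The fixed point is thus a minimizer $\hat\Gamma$ with the stated error.

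Write $w=w(\hat\Gamma)$. Statement 2 follows from (6) with $\tau=\tau'=\lambda$. So does the fact that $Q=S\cup\{i:|w_i|\ge\lambda\}$ is $2k$-thin.

All minimizers have the same residual, by strict convexity of the quadratic loss. For $i\notin Q$, the correlation of $d_i$ with that residual is $w_i$, of modulus below $\lambda$. Hence every minimizer is supported on $Q$. Since $\delta_{2k}<1$, the minimizer is unique.

For statement 3, we have $0\in\mathcal K_{\lambda_0}$, so $x_t\in\mathcal K_{\lambda_t}$ by (7). By (8), the errors $e_t=\|x_t-\hat\Gamma\|_{2,\infty}$ satisfy
$$e_{t+1}\le\rho e_t+\sqrt{3k}\,\rho^{t+1}\lambda_0,\qquad e_0\le4\lambda_0\sqrt k.$$
Induction gives the claim. Finally, (1) holds because $\sqrt{3.5}/(1-\sqrt8/6)<3.54$. ∎

## 4. Proof of Theorem D

Each block lies in a stripe. Atoms of block $j$ are supported in blocks $j$ and $j+1$, so atoms from distinct nonadjacent blocks are orthogonal. For a code $h$ and a signal $u$, put
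$$q_j(h)=\|h^j\|_2+\|h^j\|_1/\sqrt k,\qquad\|u\|_*=\sum_j\|u^j\|_2 .$$

**Lemma 2.** Under (Co) or (RI), every $h$ and every $k$-thin $S$ satisfy:

- (a) $\|Dh^j\|_2\le\sqrt2\,q_j(h)$;
- (b) $\sum_jq_j(h)\le C\big(\|Dh\|_*+\|h\|_1/\sqrt k\big)$;
- (c) $2\|h_S\|_1\le(1-\gamma/5)\|h\|_1+6\sqrt k\,\|Dh\|_*$.

*Proof.* Hypothesis (Co) implies $k\mu\le1$, so $\delta_k\le1$ in both cases. For any sets $T_j$ of at most $k$ atoms in block $j$, it follows that
$$\sum_j\|(D^Tu)_{T_j}\|_2\le\sqrt2\sum_j(\|u^j\|_2+\|u^{j+1}\|_2)=2\sqrt2\,\|u\|_*.\tag{9}$$

(a) Sort the entries of $h^j$ by decreasing modulus and split them into successive groups $h^{j,0},h^{j,1},\dots$ of size $k$, the last possibly smaller. For $r\ge1$, the entries of $h^{j,r}$ have modulus at most $\|h^{j,r-1}\|_1/k$. Hence
$$\sum_{r\ge1}\|h^{j,r}\|_2\le\|h^j\|_1/\sqrt k.\tag{10}$$
Applying $\delta_k\le1$ to each group proves (a).

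(b) Let $T_j=\operatorname{supp}h^{j,0}$ and $a=\sum_j\|h^{j,0}\|_2$. By (10) it suffices to bound $a$. From $h=D^TDh-Mh$ and (9),
$$a\le2\sqrt2\,\|Dh\|_*+\sum_j\|(Mh)_{T_j}\|_2 .$$
Under (Co), the last sum is at most $3\mu\sqrt k\|h\|_1\le3\|h\|_1/\sqrt k$.

Under (RI), apply (4) on $T_{l-1}\cup T_l\cup T_{l+1}$ and then Cauchy–Schwarz. This gives
$$\sum_j\|(Mh^{l,0})_{T_j}\|_2\le\sqrt3\,\delta_{3k}\|h^{l,0}\|_2.$$
For $r\ge1$, (4) gives $\sum_j\|(Mh^{l,r})_{T_j}\|_2\le3\delta_{3k}\|h^{l,r}\|_2$. So the last sum is at most $\sqrt{3/8}\,a+3\|h\|_1/\sqrt k$, and the multiple of $a$ is absorbed on the left.

(c) Under (Co), let $P(i)$ be the stripe centered at the position of atom $i$. Then
$$(1+\mu)|h_i|\le|(D^TDh)_i|+\mu\|h_{P(i)}\|_1 .$$
Sum over $i\in S$. Since $l\in P(i)$ if and only if $i\in P(l)$, each $|h_l|$ is counted at most $k$ times on the right. With (9),
$$(1+\mu)\|h_S\|_1\le2\sqrt{2k}\,\|Dh\|_*+k\mu\|h\|_1,$$
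which implies (c).

Under (RI), we build a dual certificate from Lemma 1. Let $\zeta$ vanish off $S$ and take values $\pm1$ on $S$, with $\zeta_ih_i=|h_i|$ there. Put $\kappa=\gamma/2$. Apply Lemma 1 with code $\Gamma_0=3\sqrt k\,\zeta$, $b=-\kappa\zeta$ and $\lambda=1$.

The resulting $x$ has signs $\zeta$ on $S$, because $\|x-\Gamma_0\|_\infty\le2\sqrt k$. Put $v=D(\Gamma_0-x)$. Then $D^Tv$ equals $(1+\kappa)\zeta$ on $S$ and has entries of modulus at most $1$ elsewhere. Only two blocks of atoms contribute to $v^j$, and $\delta_{2k}\le1$, so $\|v^j\|_2\le4\sqrt{2k}$. Therefore
$$(2+\kappa)\|h_S\|_1-\|h\|_1\le\langle v,Dh\rangle\le4\sqrt{2k}\,\|Dh\|_* .$$
Since $2/(2+\kappa)\le1-\gamma/5$, this proves (c). ∎

We now bound the error in a region by the data near that region plus a boundary term. The method is modeled on Saint-Venant estimates for flow in pipes [11].

*Proof of Theorem D.* Rescale so that $\lambda\sqrt k=1$, and put $h=\hat\Gamma-\Gamma$. Fix a block $j_0$, and let $B_t\subset\mathbb Z_J$ be the ball of radius $t$ around it. Put
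$$F(t)=\sum_{j\in B_t}q_j(h).$$

*Step 1: an energy inequality.* Fix $t\ge1$. Let $W$ be the set of atoms in the blocks of $B_t$, and put $u=Dh_W$. Optimality gives $D^T(E+Z-Dh)=\lambda z$ with $z\in\partial\|\hat\Gamma\|_1$. Pairing with $h_W$ gives
$$\lambda\langle z,h_W\rangle=\langle E,u\rangle-\|u\|_2^2+\langle D^TZ,h_W\rangle-\langle u,Dh_{W^c}\rangle.\tag{11}$$
On $S$ use $z_ih_i\ge-|h_i|$. Off $S$ use $z_ih_i=|\hat\Gamma_i|-z_i\Gamma_i\ge|h_i|-2|\Gamma_i|$. Together with Lemma 2(c) for $h_W$, these give
$$\lambda\langle z,h_W\rangle\ge\tfrac\gamma5\lambda\|h_W\|_1-6\|u\|_*-2\lambda\|\Gamma_{W\setminus S}\|_1 .$$
The signal $u$ is supported on the blocks of $B_{t+1}$. Using (11) and the bound on $D^TZ$,
$$\tfrac\gamma{10}\lambda\|h_W\|_1+\|u\|_*\le\sum_{j\in B_{t+1}}\Big[(7+\|E^j\|_2)\|u^j\|_2-\|u^j\|_2^2\Big]+2\lambda\|\Gamma_{W\setminus S}\|_1+|\langle u,Dh_{W^c}\rangle| .$$
Each bracket is at most $(7+\|E^j\|_2)^2/4\le25+\|E^j\|_2^2$.

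Only pairs of blocks at distances $t$ and $t+1$ from $j_0$ contribute to the last term. By Lemma 2(a), it is at most
$$2\big(F(t)-F(t-1)\big)\big(F(t+1)-F(t)\big)\le\big(F(t+1)-F(t-1)\big)^2 .$$
By Lemma 2(b) for $h_W$, the left side is at least $c\gamma F(t)$. So, with $H=C/\gamma\ge1$,
$$F(t)\le H(2t+3)(1+s_{j_0}^*)+H\big(F(t+1)-F(t-1)\big)^2\qquad(t\ge1).\tag{12}$$

*Step 2: a stopping argument.* Put $f_r=F(2r)$ and $A=5H(1+s^*_{j_0})$. As $F$ is nondecreasing, (12) with $t=2r+1$ gives
$$f_r\le A(r+1)+H(f_{r+1}-f_r)^2 .$$
The sequence $f_r$ is eventually constant, so there is a first $r\ge0$ with $f_{r+1}-f_r\le A$. For this $r$,
$$f_0+rA\le f_r\le A(r+1)+HA^2 .$$
Hence $q_{j_0}(h)=f_0\le A+HA^2\le C\gamma^{-3}(1+s_{j_0}^*)^2$. ∎

*Proof of Corollary E.* Let $\nu$ be the noise. Call block $j$ *loud* if $\|D^T\nu^j\|_\infty>\gamma\lambda/20$. Let $E$ be the part of $\nu$ on loud blocks, and let $Z=\nu-E$. Each atom meets at most two blocks, so $\|D^TZ\|_\infty\le\gamma\lambda/10$.

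At most $3mn$ atoms meet a block. So a block is loud with probability at most
$$6mn\exp\big(-\gamma^2\lambda^2/(800\sigma^2)\big)\le n^{-8}.$$
Also $k\lambda^2\ge\sigma^2$ and $\mathbb E(\|\nu^j\|_2^2/\sigma^2)^8\le Cn^8$. By Cauchy–Schwarz, the first term of $s_j$ has fourth moment at most $C$.

Let $X_j=\|\Gamma^j\|_0$. Let $S$ be the part of $\operatorname{supp}\Gamma$ in blocks with $X_j\le k/3$; this set is $k$-thin. The second term of $s_j$ is at most $e^{k/60}X_j\mathbf 1\{X_j>k/3\}$. Since $\mathbb EX_j\le k/20$, independence gives $\mathbb Ee^{X_j}\le e^{k/10}$. Also $X_j^4\mathbf 1\{X_j>k/3\}\le Ce^{X_j-k/6}$. The fourth moment of this majorant is thus at most $Ce^{k/15+k/10-k/6}=C$.

So $s_j\le\tilde s_j$, where the $\tilde s_j$ are independent and have fourth moments at most $C$. An average of $R$ of them has mean at most $C$ and centered fourth moment at most $C/R^2$. Summing over the distinct balls centered at $j$ gives $\mathbb E(s_j^*)^4\le C$. Now square the bound in Theorem D and sum over the at most three blocks meeting $P$. ∎

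## 5. Proof of Theorem B

We use the following result of Krahmer, Mendelson and Rauhut [8, Theorem 1.4], combined with Dudley's entropy bound. Let $\mathcal A=-\mathcal A$ be a set of matrices with Frobenius norms at most $1$ and operator norms at most $d$. Let $\mathcal N(\mathcal A,u)$ be its covering number in operator norm, and put
$$\mathcal I=\int_0^d\sqrt{\log\mathcal N(\mathcal A,u)}\,du .$$
For a vector $\xi$ of independent uniform signs and $t>0$,
$$\mathbb P\Big(\sup_{V\in\mathcal A}\big|\|V\xi\|_2^2-\|V\|_F^2\big|\ge C(\mathcal I+\mathcal I^2)+t\Big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{d^2(1+\mathcal I)^2},\frac t{d^2}\Big\}\Big).\tag{13}$$

*Reduction to one length.* Let $D_0$ be the dictionary with the same filters and signal length $L=4n$. Let $\delta'$ be its ordinary restricted isometry constant for vectors with at most $r=2s$ nonzeros in total.

For any $N\ge3n$, the atoms of two adjacent blocks occupy at most $4n-2$ consecutive samples and do not wrap around onto each other. Their Gram matrix is therefore a principal submatrix of $D_0^TD_0$. Moreover,
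$$\langle v,Mv\rangle=\sum_j\langle v^j+v^{j+1},M(v^j+v^{j+1})\rangle-\sum_j\langle v^j,Mv^j\rangle .$$
Hence $\delta_s\le3\delta'$ for every $N$.

*The matrix family.* Let $\mathcal X$ be the set of $x=(x_1,\dots,x_m)\in\mathbb R^{mL}$ with $\|x\|_0\le r$ and $\|x\|_2\le1$. Write
$$D_0x=\sum_ax_a*g_a=V_x\xi,$$
where $\xi$ lists the $mn$ filter signs. Then $V_x$ is linear in $x$ and $\|V_x\|_F=\|x\|_2$. Diagonalizing the circulant matrices gives
$$\|V_x\|\le n^{-1/2}\|x\|_\diamond,\qquad\|x\|_\diamond:=\max_{\omega\in\mathbb Z_L}\Big(\sum_a|\hat x_a(\omega)|^2\Big)^{1/2}\le\|x\|_1 .$$
Here the Fourier transform is unnormalized. So we may take $\mathcal A=\{V_x:x\in\mathcal X\}$ and $d=\sqrt{r/n}$.

*Entropy.* Let $\mathcal N(u)$ be the covering number of $\mathcal X$ in $\|\cdot\|_\diamond$. The volume bound on each support gives
$$\log\mathcal N(u)\le r\log(mL)+r\log(1+2\sqrt r/u).\tag{14}$$

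For $1\le u\le\sqrt r$, use Maurey's empirical method. Each $x\in\mathcal X$ is the mean of a random vector with values in $\{\pm\sqrt r\,e_i\}$. Let $z_1,\dots,z_R$ be independent copies of it, and let $\varepsilon_l$ be independent uniform signs.

Condition on the $z_l$ and fix $\omega$. The vectors $\hat z_l(\omega)\in\mathbb C^m$ have norm $\sqrt r$. So $\|\sum_l\varepsilon_l\hat z_l(\omega)\|_2$ has mean at most $\sqrt{rR}$. By the bounded differences inequality, it exceeds its mean by $t\sqrt{rR}$ with probability at most $e^{-t^2/2}$. A union bound over $\omega$ and symmetrization give
$$\mathbb E\Big\|x-\frac1R\sum_lz_l\Big\|_\diamond\le C\sqrt{r\log L/R}.$$
There are at most $(2mL)^R$ possible averages. Taking $R=\lceil Cru^{-2}\log L\rceil$ gives
$$\log\mathcal N(u)\le Cru^{-2}\log L\,\log(2mL).\tag{15}$$

Use (14) on $(0,1)$ and (15) on $(1,\sqrt r)$. Since $r\le mL$ under our hypothesis,
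$$\mathcal I\le C\sqrt{s/n}\,\log(2s)\sqrt{\log(2n)\log(2mn)} .$$
If the constant in the hypothesis is large enough, then $\mathcal I\le1$ and $C(\mathcal I+\mathcal I^2)\le\delta/6$ in (13). Taking $t=\delta/6$ gives $\delta'\le\delta/3$ with the stated probability. ∎

## 6. Proof of Theorem C

We find a combination of two filters that is small on a combinatorial cube of frequencies. A signal with spectrum in that cube can be concentrated in space. The argument uses Szemerédi's cube lemma, in the spirit of Bourgain's example for Walsh systems (see [12]), and the sampling transfer principle (see [13]).

Assume $K\ge1$. The codes $(g_2,0,\dots,0)$ and $(0,g_1,0,\dots,0)$ have the same image and at most $n$ nonzeros each. Scaling them shows that $k<n$. We may therefore assume that $n$ is large in terms of $K$.

*Step 1: a necessary inequality.* Let $D_p$ be the dictionary of length $p$. Let $v\in\mathbb R^{mp}$ have at most $k$ nonzeros, with $\|D_pv\|_2\le\epsilon_L$. Its periodic extension $\tilde v$ satisfies $\|\tilde v\|_{0,\infty}\le k$, and $-D\tilde v$ is admissible noise.

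Both $0$ and $\tilde v$ can produce $Y=0$, so $\|\tilde v\|_{2,\infty}\le2K\epsilon_L$. Six stripes cover a period. By scaling,
$$\|v\|_2\le5K\|D_pv\|_2\qquad\text{whenever }\|v\|_0\le k.$$
Taking real and imaginary parts extends this to complex $v$.

Given a nonzero $h\in\mathbb C^{mp}$, sample $\|h\|_1(h_i/|h_i|)e_i$ with probability $|h_i|/\|h\|_1$. Let $v$ be the average of $k$ independent samples. Then $\mathbb Ev=h$. Since atoms have unit norm, $\mathbb E\|D_pv\|_2^2\le\|D_ph\|_2^2+\|h\|_1^2/k$. Hence
$$\|h\|_2^2\le25K^2\big(\|D_ph\|_2^2+\|h\|_1^2/k\big).\tag{16}$$

*Step 2: many small frequencies.* Put $\theta=1/(10K)$ and $\beta=\theta^2/16$. By Parseval, $|\hat g_1|^2+|\hat g_2|^2$ has average $2$ on $\mathbb Z_p$. It is therefore at most $4$ on at least half the frequencies.

For $(a,b)$ uniform on the unit sphere of $\mathbb C^2$ and $z\ne0$, the ratio $|az_1+bz_2|^2/\|z\|_2^2$ is uniform on $[0,1]$. By averaging, there is a unit vector $(a,b)$ for which
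$$A_0=\{\omega:|a\hat g_1(\omega)+b\hat g_2(\omega)|\le\theta\}$$
has at least $p\theta^2/8=2p\beta$ elements.

*Step 3: a cube in $A_0$.* Let $d$ be the largest integer with $\beta^{2^d}\ge p^{-1/2}$. For large $n$ we have $d\ge1$, $2^d\ge c_K\log p$ and $5^d\le\sqrt p$. We choose $t_1,\dots,t_d\in\mathbb Z_p$ so that:

- $A_i=A_{i-1}\cap(A_{i-1}-t_i)$ has at least $2p\beta^{2^i}$ elements;
- there is no nontrivial relation $\sum_ic_it_i=0$ with all $c_i\in\{0,\pm1,\pm2\}$.

At step $i$, the second requirement excludes at most $5^i$ values, and $|A_{i-1}|\ge2\sqrt p\ge2\cdot5^i$. We have
$$\sum_t|A_{i-1}\cap(A_{i-1}-t)|=|A_{i-1}|^2,$$
and the excluded values contribute at most half of this sum. So some allowed $t_i$ gives $|A_i|\ge|A_{i-1}|^2/(2p)$, as required.

Pick $\omega_0\in A_d$. The $2^d$ points $\omega_0+\sum_{i\in I}t_i$, for $I\subset\{1,\dots,d\}$, are distinct and lie in $A_0$.

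*Step 4: a concentrated vector.* For $y\in\mathbb Z_p$ define
$$x(y)=e^{2\pi\mathrm i\omega_0y/p}\prod_{l=1}^d\frac{1+e^{2\pi\mathrm it_ly/p}}{\sqrt2}.$$
Its spectrum lies in $A_0$, and $\|x\|_2^2=p$. For $|u|\le1$,
$$1+\frac u2-\sqrt{1+u}=\frac{u^2}{2(1+\sqrt{1+u})^2}\ge\frac{u^2}{12}.$$
Therefore
$$\frac{|1+e^{\mathrm i\varphi}|}{\sqrt2}=\sqrt{1+\cos\varphi}\le1+\frac{\cos\varphi}2-\frac{\cos^2\varphi}{12}.$$
The right side is a trigonometric polynomial of degree two with mean $23/24$. Multiply these bounds and average over $y$. By the choice of the $t_l$, only the product of the constant terms survives. Thus $\|x\|_1\le p(23/24)^d$.

Apply (16) to $h=(ax,bx,0,\dots,0)$. Here
$$\|h\|_2^2=p,\qquad\|D_ph\|_2^2\le\theta^2p,\qquad\|h\|_1^2\le2\|x\|_1^2 .$$
We obtain $k\le67K^2p\,(23/24)^{2d}$. Since $p\le6n$, $2^d\ge c_K\log p$ and $2\log_2(24/23)>1/9$, the theorem follows. ∎
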